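\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title[A short proof of the Fibonacci trichotomy]{A short proof of the constructive trichotomy for Fibonacci maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trichotomy of Dudko and Gaidashev tells, in terms of two computable sequences, whether a $2$-cycle of Fibonacci renormalization has a wild attractor.

We give a short, self-contained proof. We look at the last time an orbit enters a central interval afresh. This yields one two-sided inequality, from which all three cases follow. The constant in the trichotomy comes out as $(1+\lambda)^2/(\lambda(1-\lambda)^2)$, where $\lambda$ is the scaling ratio. It is small enough for the known computer estimates in degrees $3.8$ and $5.1$ to apply.
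\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Wild attractors}
Following Milnor \cite{Mil}, one can measure in two ways how many orbits a compact invariant set $\cC$ attracts. Its basin $B(\cC)=\{x:\omega(x)\subset\cC\}$ may be residual, or it may have positive Lebesgue measure. Minimal sets with these properties are the \emph{topological} and the \emph{metric} attractors, respectively, and the word \emph{wild} is reserved for attractors of the second kind only.

Bruin, Keller, Nowicki and van Strien \cite{BKNS} proved that the unimodal map $|x|^d+c$ with Fibonacci combinatorics has a wild Cantor attractor once $d$ is large enough. They compared orbits with a random walk, a method taken further in \cite{MS}.

\subsection{Fibonacci renormalization}
Lyubich and Milnor \cite{LM} described Fibonacci combinatorics by means of maps $F=(f,g)$ with two branches. The branch $f$ is unimodal on a central interval $T_1$, and $g$ is a diffeomorphism of a lateral interval $J_1$ onto the whole range. The prerenormalization of $F$ consists of two branches of the first return map to $T_1$, namely $g\circ f$ and $f$, restricted to subintervals $T_2$ and $J_2$. Rescaling it gives the renormalization. This operation reverses the orientation of the lateral branch, so the self-similar maps form cycles of period two. For even integer degrees these cycles are studied in \cite{NvS,Buf,Sma}.

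\subsection{Earlier trichotomies}
Avila and Lyubich \cite{AL08,AL22} found that the size of a Feigenbaum Julia set is governed by two probabilities: that of landing in a deep central domain, and that of leaving it for good. If either exceeds a certain multiple of the other at a single level, this settles whether the area is positive. They also treated Fibonacci maps. Dudko and Sutherland \cite{DS} made one half of the criterion practical by comparing the landing and escaping sets inside pull-backs of bounded distortion; see also \cite{Dud} and the recent work of Zhang \cite{Zha}. By the same method, Dudko and Gaidashev \cite{DG} obtained a full constructive trichotomy for real Fibonacci cycles. This is the theorem that we reprove.

The proof in \cite{DG} establishes a nesting property for the components of $F^{-k}(T_n)$, singles out primitive and separated components, and locates the postcritical points next to $T_n$. It then builds an exact partition of the landing set out of truncated escaping sets, which takes three lemmas and a case analysis.

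We keep the comparison inside pull-backs, but we classify \emph{times} along an orbit instead of intervals, as in the last-exit decomposition for Markov chains \cite{Chu}. Disjointness then says only that an orbit has at most one last entrance. Two inclusions replace the exact partition, so truncated escaping sets are not needed. The pull-backs extend to all of $T_{n-1}$, so the order of the postcritical set plays no role either.

This argument occupies Subsections \ref{sec:fresh} and \ref{sec:criterion}. Subsection \ref{sec:standard} proves two background facts that \cite{DG} uses without a general proof: that the Koebe principle applies, and that a typical orbit either escapes or is attracted.

\section{The trichotomy: Statement of the main result}\label{sec:statement}

Fix $d>2$ and a renormalization cycle $\{F,G\}=\{(f,g),(f,-g)\}$ of degree $d$. We use the normalization of \cite{DG}, in which $T_n=[-\lambda^n,\lambda^n]$ for some $0<\lambda<1$. The branch $f:T_1\to T_0$ has the form $f(x)=h(|x|^d)$ with $h'>0$ and $f(\pm\lambda)=1$. The branch $g$ is an increasing diffeomorphism onto $T_0$ of a closed interval $J_1\subset(-1,-\lambda)$ containing $f(0)$. The maps $h$ and $g$ are analytic in \cite{DG}; for us $C^3$ is enough.

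The prerenormalizations $F_n=(f_n,g_n):T_{n+1}\cup J_{n+1}\to T_n$ are given by $F_0=F$, $f_{n+1}=g_n\circ f_n|_{T_{n+2}}$ and $g_{n+1}=f_n|_{J_{n+2}}$. Periodicity means that a map $x\mapsto\pm\lambda^nx$ conjugates $F$ to $F_n$ when $n$ is even, and $G$ to $F_n$ when $n$ is odd. For $n=1$ this reads
\begin{equation}\label{eq:cycle}
g(f(\lambda x))=\lambda f(x)\quad(x\in T_1),\qquad f(\lambda y)=-\lambda g(y)\quad(y\in J_1).
\end{equation}

A point \emph{escapes} if its orbit leaves $T_1\cup J_1$, and the orbit ends there. Let $\cC$ be the closure of the orbit of $0$. Its basin $B(\cC)$ consists of the non-escaping points $x$ with $\omega(x)\subset\cC$. For $n\geqslant1$ put
\begin{align*}
X_n&=\{x\in T_1: F^k(x)\in T_n\text{ for some }k\geqslant0\},\\
Y_n&=\{y\in T_n: \text{there is no }k\geqslant1\text{ with }F^k(y)\in T_n\},\\
Z_n&=\{z\in T_n: F_{n-1}^k(z)\in Y_n\text{ for some }k\geqslant0\}.
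\end{align*}
Writing $|\cdot|$ for Lebesgue measure, let $\eta_n=|X_n|/|T_1|$ and $\zeta_n=|Z_n|/|T_n|$. The following is the main result of \cite{DG}, with an explicit constant.

\begin{thmA}{\it(\underline{Constructive trichotomy}.)}
Let
$$C=\frac{1}{\lambda}\left(\frac{1+\lambda}{1-\lambda}\right)^2 .$$
Exactly one of three alternatives takes place.
\begin{itemize}
\item[$(1)$] $\eta_n/\zeta_n<C^{-1}$ for some $n$. In this case $\eta_k$ decays exponentially, $\inf\zeta_k>0$ and $|B(\cC)|=0$, and there is no wild attractor.
\item[$(2)$] $C^{-1}\leqslant\eta_n/\zeta_n\leqslant C$ for every $n$. In this case $\eta_k$ and $\zeta_k$ tend to zero, $|B(\cC)|=0$, and there is no wild attractor.
\item[$(3)$] $\eta_n/\zeta_n>C$ for some $n$. In this case $\inf\eta_k\geqslant\eta_n-C\zeta_n>0$, $\zeta_k\to0$ and $|B(\cC)|>0$, and $\cC$ is a wild attractor.
\end{itemize}
\end{thmA}

Dudko and Gaidashev also constructed cycles of degrees $3.8$ and $5.1$ by computer, and enclosed $\lambda$, $\eta_n$ and $\zeta_n$ for them. We do not redo or simplify those computations, and Theorem A does not depend on them. In Section \ref{sec:degrees} we check that, with our constant, they still give the application made in \cite{DG}.

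\begin{thmB}{\it(\underline{Degrees $3.8$ and $5.1$}.)}
Of the two cycles constructed in \cite{DG}, the one of degree $5.1$ has a wild attractor and the one of degree $3.8$ has none.
\end{thmB}

\section{The trichotomy: The proof}

We use four immediate consequences of the definitions.
\begin{itemize}
\item[(F1)] By induction, $F_n$ is the first return map of $F$ to $T_n$, restricted to $T_{n+1}\cup J_{n+1}$. For $l\geqslant n$, both branches of $F_l$ are iterates of $F_n$.
\item[(F2)] $F_n$ sends the endpoints of $T_{n+1}$ and $J_{n+1}$ to endpoints of $T_n$. So an endpoint of $T_l$ is carried in turn to endpoints of $T_{l-1},\dots,T_0$. It escapes, and by (F1) it never returns to $T_l$.
\item[(F3)] The distinct points $F_l(0)=\pm\lambda^lf(0)$, $l\geqslant n$, lie on the $F_n$-orbit of $0$. So this orbit is infinite, and $0$ is recurrent and not periodic.
\item[(F4)] If $U\subset T_0$ is an open interval, then so is each component $U'$ of $F^{-1}(U)$. If $0\notin U'$, then $F:U'\to U$ is a diffeomorphism.
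\end{itemize}
By (F2) and continuity, $Y_n$ contains all points of $T_n$ near its endpoints. Hence $\zeta_n>0$. We put
$$X_\infty=\bigcap_nX_n,\qquad \eta=|X_\infty|/|T_1|=\lim_n\eta_n=\inf_n\eta_n .$$
The orbit of a point of $X_\infty$ either hits $0$ or accumulates at $0$, so it visits every $T_n$ infinitely often.

\subsection{Distortion and typical orbits}\label{sec:standard}
For unimodal maps, results of the kind proved in this subsection are well known; see Kozlovski \cite{Koz} for Lemma \ref{lem:schwarz} and Blokh and Lyubich \cite{BL} for Lemma \ref{lem:typical}. In our setting they have quick direct proofs. The letter $S$ denotes the Schwarzian derivative.

\begin{lem}\label{lem:schwarz}
$SF<0$ on $(T_1\cup J_1)\setminus\{0\}$.
\end{lem}

\begin{proof}
The map $\beta(x)=-\lambda f(\lambda x)$ sends $(0,\lambda]$ diffeomorphically into $-\lambda J_1\subset(\lambda^2,\lambda)$. By \eqref{eq:cycle}, $f=-\lambda^{-2}f\circ\beta$. The chain rule gives $Sf=a+b$ on $(0,\lambda]$, where
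$$a(x)=\lambda^2Sf(\lambda x),\qquad b(x)=\beta'(x)^2Sf(\beta(x)).$$
Let $r(t)=\sqrt{\max(t,0)}$, so that $r(a+b)\leqslant r(a)+r(b)$. Near $0$ we have $Sf(x)=(1-d^2)/(2x^2)+O(1)<0$, so $r(Sf)$ is continuous and bounded. A change of variables gives
$$\int_0^\lambda\bigl(r(a)+r(b)\bigr)=\int_0^{\lambda^2}r(Sf)+\int_{\beta((0,\lambda])}r(Sf)\leqslant\int_0^\lambda r(a+b).$$
Therefore $r(a+b)=r(a)+r(b)$ everywhere, which rules out $a<0<b$. Thus $Sf(\lambda x)<0$ implies $Sf(x)<0$, and negativity spreads from a neighborhood of $0$ to all of $(0,\lambda]$. Finally, $f$ is even and $Sg(y)=\lambda^2Sf(\lambda y)$.
\end{proof}

\begin{cor}[Koebe principle, cf.\ \cite{dMvS}]\label{cor:koebe}
Let $\phi$ be a diffeomorphic inverse branch of $F^k$ on an open interval $I$, and let $0<\theta<1$. On the concentric interval of length $\theta|I|$ one has
$$\frac{\sup|\phi'|}{\inf|\phi'|}\leqslant\left(\frac{1+\theta}{1-\theta}\right)^2.$$
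\end{cor}

\begin{proof}
We have $S\phi\geqslant0$, which means that $|\phi'|^{-1/2}$ is concave. A positive concave function on $I$ varies on the smaller interval by a factor of at most $(1+\theta)/(1-\theta)$.
\end{proof}

\begin{lem}\label{lem:typical}
If $x\in B(\cC)$, then $\omega(x)=\cC$; in particular $B(\cC)\cap T_1\subset X_\infty$. Almost every point of $T_0$ either escapes or lies in $B(\cC)$.
\end{lem}

\begin{proof}
By (F1) and (F3), the critical orbit returns to $T_n$ in bounded time. Passing to the closure, every point of $\cC$ visits every $T_n$. So for $x\in B(\cC)$ the compact invariant set $\omega(x)\subset\cC$ contains $0$, and hence equals $\cC$.

Let $I$ be a component of $(-1,1)\setminus\cC$. For the second claim it suffices to show that almost every orbit visits each compact subinterval of $I$ finitely often. By (F4), $F^k$ maps each component of $F^{-k}(I)$ diffeomorphically onto $I$.

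We may assume that some orbit visits $I$ twice. Then a component of $F^{-k}(I)$ with $k\geqslant1$ meets $I$, and it lies in $I$ because it misses $\cC$. So $\overline I$ contains a periodic point. By (F3), the orbit of this point avoids some $T_n$. On the other hand, $I$ has an endpoint in $\cC$, which some iterate $F^j$ sends to $T_n$. Hence either $F^j$ is undefined somewhere on $\overline I$, or $F^j(\overline I)$ contains an endpoint of $T_n$. In both cases $\overline I$ contains an escaping point.

The domain of every iterate is closed. So there are $N$ and a non-degenerate closed interval $E\subset I$ on which $F^N$ is nowhere defined. No orbit visits $E$ more than $N$ times, whence $\sum_k|F^{-k}(E)|\leqslant N|T_0|$. By Corollary \ref{cor:koebe}, the sum remains finite if $E$ is replaced by any compact subinterval of $I$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

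\begin{cor}\label{cor:basin}
If $\eta>0$, then $|B(\cC)|>0$ and $\cC$ is a wild attractor. If $\eta=0$, then $|B(\cC)|=0$ and almost every point escapes.
\end{cor}

\begin{proof}
By Lemma \ref{lem:typical}, almost all of $X_\infty$ lies in $B(\cC)$, and $B(\cC)\subset\bigcup_kF^{-k}(X_\infty)$. So $|B(\cC)|>0$ if and only if $\eta>0$. Proper subsets of $\cC$ have empty basin. The set $B(\cC)$ is not residual, since the escaping set is open and non-empty.
\end{proof}

\subsection{Fresh times and the sets $X_n$, $X_{n+m}$}\label{sec:fresh}
Fix $n,m\geqslant1$ and put
\begin{gather*}
V=\operatorname{int}T_{n-1},\qquad \Gamma=T_{n-1}\setminus(T_n\cup J_n),\\
W=\{y\in T_n:F_{n-1}^k(y)\in T_{n+m}\text{ for some }k\geqslant0\}.
\end{gather*}
By (F1), the $F_{n-1}$-orbit of a point $y\in T_n$ lists the visits of its $F$-orbit to $T_{n-1}$, up to and including the first visit to $\Gamma$. Therefore:
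\begin{itemize}
\item $y\in W$ if and only if its orbit reaches $T_{n+m}$ before any visit to $\Gamma$;
\item $y\in Z_n$ if and only if its orbit makes a last visit to $T_n$, and does so before any visit to $\Gamma$.
\end{itemize}

\begin{Def}
A time $k\geqslant0$ is \emph{fresh} for $x\in T_1$ if
\begin{itemize}
\item[(a)] $F^k(x)\in T_n$;
\item[(b)] $F^j(x)\notin T_{n+m}$ for all $j<k$;
\item[(c)] whenever $j<k$ and $F^j(x)\in T_n$, there is $s$ with $j<s<k$ and $F^s(x)\in\Gamma$.
\end{itemize}
For $A\subset T_n$, let $\widehat A$ be the set of $x\in T_1$ that have a fresh time $k$ with $F^k(x)\in A$.
\end{Def}

The next lemma is the usual pull-back argument for nice intervals \cite{Mar}. Its intervals $\phi(T_n)$ play the role of the primitive and separated copies of \cite{DS,DG}.

\begin{lem}\label{lem:pullback}
For each $k$, the points of $T_1$ for which $k$ is fresh form a disjoint union of intervals $\phi(T_n)$, where each $\phi$ is a diffeomorphic inverse branch of $F^k$ defined on all of $V$.
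\end{lem}

\begin{proof}
Let $k$ be fresh for $x$. For $j\leqslant k$, let $U_j$ be the component of $F^{-(k-j)}(V)$ containing $F^j(x)$. Take $j<k$. By (F1) and (F2), no positive iterate sends an endpoint of $T_{n-1}$, $T_n$ or $J_n$ into $V$. So $U_j$ contains no such endpoint. Thus $U_j$ lies either inside or outside $T_n$, and either inside or outside $\Gamma$.

We claim that $U_j$ misses $T_{n+m}$. If not, then $U_j\subset T_n$, and by (b) it contains an endpoint $e$ of $T_{n+m}$. By (c), $U_s\subset\Gamma$ for some $s$ with $j<s<k$. So the orbit of $e$ visits $\Gamma$ and afterwards $V$. But by (F2) its first visit to $\Gamma$ is at an endpoint of $T_{n-1}$, from which there is no return to $V$. This proves the claim.

In particular $0\notin U_j$ for $j<k$, so $F^k:U_0\to V$ is a diffeomorphism by (F4). Call its inverse $\phi$. Before time $k$, all points of $U_0$ visit $T_n$ and $\Gamma$ at the same times as $x$ does, and avoid $T_{n+m}$. Hence $k$ is fresh for every point of $\phi(T_n)\subset T_1$. Different branches $\phi$ correspond to different components of $F^{-k}(V)$, which are disjoint.
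\end{proof}

Below, $\phi$ runs over all the branches of Lemma \ref{lem:pullback}, for all $k\geqslant0$.

\begin{lem}\label{lem:last}
If $A=W$ or $A=Z_n$, then $\widehat A$ is the disjoint union of the sets $\phi(A)$. Moreover, $\widehat W=X_{n+m}$ and, up to a null set,
$$X_n\setminus X_{n+m}\subset\widehat{Z}_n\subset X_n\setminus X_\infty .$$
\end{lem}

\begin{proof}
Between two fresh times an orbit visits $\Gamma$ and then $T_n$, without first reaching $T_{n+m}$. A point of $W\cup Z_n$ cannot do this. So a fresh time $k$ with $F^k(x)\in W\cup Z_n$ is the \emph{last} fresh time of $x$. In particular it is unique, and Lemma \ref{lem:pullback} gives the first assertion.

The inclusions $\widehat W\subset X_{n+m}$ and $\widehat Z_n\subset X_n\setminus X_\infty$ are clear. Conversely, if $x\in X_{n+m}$, let $t$ be the time of its first visit to $T_{n+m}$. By Lemma \ref{lem:typical}, almost every $x\in X_n\setminus X_{n+m}$ escapes; for such $x$, let $t$ be the time of its last visit to $T_n$. In both cases take the least $k\leqslant t$ such that $F^k(x)\in T_n$ and the orbit avoids $\Gamma$ from time $k$ to time $t$. By minimality, $k$ is fresh. The point $F^k(x)$ lies in $W$ in the first case and in $Z_n$ in the second.
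\end{proof}

\subsection{The criterion}\label{sec:criterion}

\begin{prop}\label{prop:main}
For all $n,m\geqslant1$,
\begin{equation}\label{eq:main}
C^{-1}(\eta_n-\eta_{n+m})\leqslant\zeta_n\,\frac{\eta_{n+m}}{\eta_{m+1}}\leqslant C(\eta_n-\eta).
\end{equation}
\end{prop}

\begin{proof}
We first estimate $|W|$. If $n$ is odd, then $F_{n-1}$ is a rescaling of $F$, and $W=\lambda^{n-1}X_{m+1}$. If $n$ is even, then by (F1) the set $W$ lies between the corresponding sets for $F_n$ and $F_{n-2}$, with the same target $T_{n+m}$. That is, $\lambda^nX_m\subset W\subset\lambda^{n-2}X_{m+2}$. Since the sets $X_k$ decrease, in both cases
\begin{equation}\label{eq:W}
\lambda\,\eta_{m+1}\leqslant |W|/|T_n|\leqslant\lambda^{-1}\eta_{m+1}.
\end{equation}

By Corollary \ref{cor:koebe} with $I=V$ and $\theta=\lambda$, each ratio $|\phi(Z_n)|/|\phi(W)|$ is within a factor $\lambda C$ of $|Z_n|/|W|$. Summing over $\phi$ and using \eqref{eq:W}, we get
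$$C^{-1}\frac{\zeta_n}{\eta_{m+1}}\leqslant\frac{|\widehat Z_n|}{|\widehat W|}\leqslant C\frac{\zeta_n}{\eta_{m+1}}.$$
By Lemma \ref{lem:last}, the middle term lies between $(\eta_n-\eta_{n+m})/\eta_{n+m}$ and $(\eta_n-\eta)/\eta_{n+m}$. This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $m\to\infty$ in \eqref{eq:main}. The ratio $\eta_{n+m}/\eta_{m+1}$ is at most $1$, and it tends to $1$ if $\eta>0$. Hence
\begin{align}
&\eta\geqslant\eta_n-C\zeta_n\quad\text{for all }n,\label{eq:lower}\\
&\text{if }\eta>0,\text{ then }\zeta_k\leqslant C(\eta_k-\eta)\to0.\label{eq:upper}
\end{align}

In case (3), we have $\eta>0$ by \eqref{eq:lower}, and then $\zeta_k\to0$ by \eqref{eq:upper}.

In case (2), we have $\zeta_k\geqslant C^{-1}\eta$ for all $k$, so \eqref{eq:upper} forces $\eta=0$. Then $\zeta_k\leqslant C\eta_k\to0$.

In case (1), put $\gamma=C\eta_n/\zeta_n<1$. Here $n\geqslant2$, because $\eta_1=1\geqslant\zeta_1$. The right half of \eqref{eq:main} gives $\eta_{k+n-1}\leqslant\gamma\eta_k$ for all $k\geqslant2$, so $\eta_k$ decays exponentially. The left half, applied to the pair $(k,n-1)$, then gives
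$$C\zeta_k\geqslant\eta_n\left(\frac{\eta_k}{\eta_{k+n-1}}-1\right)\geqslant\eta_n(\gamma^{-1}-1)>0\qquad(k\geqslant2).$$
Together with $\zeta_1>0$, this shows that $\inf\zeta_k>0$.

The statements about $B(\cC)$ and wild attractors follow from Corollary \ref{cor:basin}. The three cases are exhaustive. Case (2) excludes the others by definition, while $\eta=0$ in case (1) and $\eta>0$ in case (3).
\end{proof}

\begin{rem}\label{rem:parity}
In \cite{DG} the set $W$ is identified with $\lambda^{n-1}X_{m+1}$ for all $n$. For even $n$, however, $F_{n-1}$ is a rescaling of $G$, and $W$ is a rescaled landing set of $G$. This is the only source of the factor $1/\lambda$ in $C$. For odd $n$, inequality \eqref{eq:main} and the tests in cases (1) and (3) hold with the smaller constant $\lambda C$.

The proof of Theorem A applies equally to $G$. By \eqref{eq:W} with $n=2$, the map $G$ has a wild attractor if and only if $F$ does.
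\end{rem}

\section{Degrees $3.8$ and $5.1$}\label{sec:degrees}

We quote the following computer-assisted results from \cite[Sections 4 and 5]{DG}, with the bounds rounded outwards. There are analytic cycles of degrees $3.8$ and $5.1$, of the form described in Section \ref{sec:statement}, for which
$$
\begin{array}{llll}
d=3.8: & 0.44<\lambda<0.45, & \eta_9<0.035, & \zeta_9>0.62;\\[2pt]
d=5.1: & 0.56<\lambda<0.57, & \eta_4>0.52, & \zeta_4<0.017.
\end{array}
$$

\begin{proof}[Proof of Theorem B]
For $d=3.8$ we have $C<(1.45/0.55)^2/0.44<16$ and $\zeta_9/\eta_9>17$, so case (1) of Theorem A holds. For $d=5.1$ we have $C<(1.57/0.43)^2/0.56<24$ and $\eta_4/\zeta_4>30$, so case (3) holds. By Remark \ref{rem:parity}, the conclusions apply to both maps of each cycle.
\end{proof}

\begin{rem}
The machine verification of the sign of the Schwarzian and of the Koebe constant in \cite{DG} is no longer needed. For $d=5.1$, inequality \eqref{eq:lower} also shows that $B(\cC)$ fills more than $11\%$ of $T_1$.
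\end{rem}

\section{Open problems}

Since $C$ depends on $\lambda$ alone, the test in Theorem A involves just three numbers.

\begin{problem}
Can $\lambda$, $\eta_n$ and $\zeta_n$ be estimated by hand well enough to establish case $(3)$ for some explicit degree?
\end{problem}

\noindent The next question is a version of one raised in \cite{AL08}.

\begin{problem}
Is there exactly one degree $d$ for which case $(2)$ occurs?
\end{problem}

\end{document}
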